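\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{A Serrin-type breakdown criterion for the Einstein vacuum equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breakdown criterion of Klainerman and Rodnianski, and its improvement by Wang, ask for pointwise bounds on first derivatives of the metric. We prove that a smooth asymptotically flat vacuum solution on $\R^{1+n}$, $n\ge3$, in maximal and spatially harmonic gauge, does not break down while the metric is nondegenerate and its first derivatives lie in $L^q_tL^p_x$ with $\frac1q+\frac np<1$ and $p>2n$. For $q\le2$ this is the whole range above scaling. It allows metrics that are half a derivative short of Lipschitz. The proof uses no dispersive estimate. It rests on a null structure of the equations, on the bounded quadratic variation of the momentum of a wave, and on a normalization of the wave fronts.
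\end{abstract}
\maketitle

\section{\bf Introduction}

We study solutions of the Einstein vacuum equations on $[0,T_*)\times\R^n$, $n\ge3$, written as
\[
\mathbf g=-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\]
Let $k$ be the second fundamental form of the slices. We take the slices to be maximal and the coordinates on them to be harmonic, that is, $\tr k=0$ and $g^{ij}\Gamma^l_{ij}=0$. The scalar Laplacian is then $\Delta_g=g^{ij}\p_i\p_j$, and the equations read (see \cite{AM})
\begin{gather}
\p_tg=-2Nk+\mathcal L_\beta g,\qquad \p_tk=-\nabla^2N+N(\mathrm{Ric}-2k\cdot k)+\mathcal L_\beta k,\label{evol}\\
R=|k|^2,\qquad \nabla^ik_{ij}=0,\label{constr}\\
\Delta_gN=|k|^2N,\qquad \Delta_g\beta^l=2k^{il}\p_iN-2Nk^{ij}\Gamma^l_{ij}.\label{ell}
\end{gather}
Throughout, $\p$ denotes spatial derivatives, and
\[
G=(g,N,\beta),\qquad W=(k,\p G),\qquad Y=(k,\p g).
\]
We call a solution \emph{regular} if it is smooth, $N>0$, $G$ tends to its Minkowski value at spatial infinity, and $W\in C([0,T_*);H^m)$ for every $m$. The maximum principle gives $N\le1$. Our aim is the following continuation principle. The solution is not assumed to be small.

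\begin{theorem}[Main Theorem]\label{main}
Consider a regular solution on $[0,T_*)$, $T_*<\infty$, such that $M^{-1}\le g\le M$ as a matrix and $|\beta|\le M$, for some $M$. Suppose that
\begin{equation}\label{serrin}
W\in L^q\big([0,T_*);L^p(\R^n)\big),\qquad \frac1q+\frac np<1,\quad p>2n.
\end{equation}
Then $\sup_{t<T_*}\|W(t)\|_{H^m}<\infty$ for every $m$, the lapse $N$ is bounded away from zero, and the spacetime extends smoothly beyond $t=T_*$.
\end{theorem}

The norm in \eqref{serrin} is invariant under the scaling of the equations exactly when $\frac1q+\frac np=1$. For $q\le2$ the condition $p>2n$ is automatic, so in that range the theorem reaches the scaling line, like the Ladyzhenskaya--Prodi--Serrin condition for the Navier--Stokes equations. In $3+1$ dimensions it suffices that $W\in L^2_tL^p_x$ for some $p>6$. The theorem does not cover the scaling line itself, nor the subcritical pairs with $p\le2n$.

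\subsection{Review of history}
The classical theory \cite{CB,HKM} propagates regularity through the inequality
\begin{equation}\label{classical}
\|\p\mathbf g(t)\|_{H^{s-1}}\les\|\p\mathbf g(0)\|_{H^{s-1}}\exp\Big(C\int_0^t\|\p\mathbf g\|_{L^\infty}dt'\Big),
\end{equation}
where time derivatives are included. The work on rough solutions of quasilinear wave equations by Bahouri--Chemin \cite{BC}, Tataru \cite{T}, Klainerman--Rodnianski \cite{KR1}, Smith--Tataru \cite{ST} and Wang \cite{W2} keeps \eqref{classical} and bounds the integral by Strichartz estimates. For $n=3$ this gives well-posedness for $s>2$, which is optimal for general equations \cite{L}.

For the Einstein equations in $3+1$ dimensions, Anderson \cite{An} gave a continuation criterion in terms of bounded curvature. Klainerman and Rodnianski \cite{KR2} showed that a CMC foliation continues while $k$ and $\nabla\log N$ are bounded, and Wang \cite{W1} weakened this to $L^1_tL^\infty_x$. The pair $(q,p)=(1,\infty)$ is one end of the segment approached in \eqref{serrin}. These criteria involve no coordinates and no bound on $\p g$, so Theorem \ref{main} does not contain them. What it removes is the need for a pointwise bound on any derivative of the metric. The bounded $L^2$ curvature theorem \cite{KRS} also goes below Lipschitz regularity, but it assumes control of second derivatives.

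The closest earlier result concerns another equation. For timelike minimal surfaces, Ai, Ifrim and Tataru \cite{AIT} replaced the integrand of \eqref{classical} by the square of a $C^{1/2}$-type norm of the metric; see also \cite{MR}. We prove a balanced estimate of this kind for the Einstein equations. The additional difficulty is that the relevant normal form is singular for parallel waves.

\subsection{Control assumptions}
We use the Morrey norms
\[
\|f\|_{\M^a}=\sup_{x,\ \rho\le1}\rho^{1-a}\Big(\rho^{-n}\int_{B_\rho(x)}|f|^2\Big)^{1/2}.
\]
Thus $L^p\subset\M^{1-n/p}$, and for $0<a<1$ a bounded function with gradient in $\M^a$ belongs to $C^a$. Fix $0<\gamma<\frac12<\alpha<1$, put $\delta=\alpha-\frac12$, and assume that
\begin{equation}\label{A}
M^{-1}\le g\le M,\qquad |\beta|\le M,\qquad \|W(t)\|_{\M^\gamma}\le M.\tag{\bf A}
\end{equation}
Let $f_\la=P_\la f$, $\la=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley decomposition. Let $f_{\sim\la}$ be the sum of the pieces with frequency comparable to $\la$. We set
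\[
b(t)=1+\|W(t)\|_{\M^\alpha},\qquad E(t)=\sup_\la\la^{r-1}\|W_\la(t)\|_{L^2}.
\]

\begin{theorem}[Energy estimate]\label{energy}
For every sufficiently large $r$ there is $C=C(n,r,\alpha,\gamma,M)$ such that every regular solution satisfying \eqref{A} obeys
\[
E(t)\le C\,E(0)\exp\Big(C\int_0^tb^2\,dt'\Big).
\]
\end{theorem}

\subsection{Scheme of reductions}
\subsubsection*{$\bullet$ Reduction to the energy estimate}
The Hamiltonian constraint turns a H\"older bound for $g$ into a bound on the local energy. This yields \eqref{A}, and then $b\in L^2_t$ by interpolation.

\subsubsection*{$\bullet$ Reduction to a null form estimate}
Up to elliptic terms, $W$ is determined by a transverse traceless half-wave $\psi$. The quadratic terms in the equation for $\psi$ vanish to second order in the angle between the interacting waves. Those containing a factor of frequency $\nu$ have size $b\nu^{1-\alpha}$, which is too large by almost $\nu^{1/2}$. The cubic terms have size $b^2\nu^{1-2\alpha}$ and are harmless.

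\subsection{Normalization and hidden structures}
At angles $\theta\le\nu^{-1/4}$ the factor $\theta^2$ suffices. At larger angles we integrate by parts in time, as in the normal form method \cite{Sh}. This requires angular cutoffs, and commuting them with the equation costs $\theta^{-1}$. We remove the loss in two ways.

For the two waves of higher frequency, we show that the momentum operator has bounded quadratic variation along the flow. By an operator Lipschitz estimate \cite{NP}, cutoffs of aperture $\theta$ then have variation $O(\theta^{-1})$. A Riemann sum argument in the spirit of Young \cite{Y}, carried out in the $V^2$ norms of \cite{KT}, gains back a factor $\theta$.

The wave of lower frequency must be estimated in $L^\infty$. For it we replace flat wave fronts by the level sets of an approximate optical function. The idea of following the true wave fronts is taken from \cite{KR1,ST,W2}. Here they are needed only for a short time, and only to first order.

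Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{energy} and gives the estimates at fixed time. Section \ref{s3} reduces Theorem \ref{energy} to the null form estimate. That estimate is proved in Section \ref{s4}, using the normalization constructed in Section \ref{s5}.

\section{\bf Estimates for metrics}\label{s2}

\begin{lemma}\label{morrey}
Under the hypotheses of Theorem \ref{main}, \eqref{A} holds for some $\gamma>0$ and a larger $M$.
\end{lemma}

\begin{proof}
Since $p>2n$ and $T_*<\infty$, we may assume $q\le2$. Put $w(t)=\|W(t)\|_{L^p}$ and $\gamma_1=1-\frac1q-\frac np$. We have $|\p_tg|\les|W|$. For $\la\ge2$, Bernstein's inequality gives $\|g_\la\|_\infty\les\la^{n/p-1}w$ and $\|\p_tg_\la\|_\infty\les\la^{n/p}w$. Differentiating $|g_\la|^q$ in time, we find
\[
\|g_\la(t)\|_\infty^q\les\|g_\la(0)\|_\infty^q+\la^{-q\gamma_1}\int w^q .
\]
Hence $g$ is bounded in $C^{\gamma_1}$.

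Let $\ell=\log\sqrt{\det g}$. In harmonic coordinates,
\[
g^{ij}\p_ig_{jl}=\p_l\ell,\qquad R=-\Delta_g\ell+g^{ij}\Gamma^a_{ib}\Gamma^b_{ja}.
\]
In particular $|\Delta_g\ell|\les|Y|^2$ by \eqref{constr}. Fix a small ball of radius $2\rho$. After a linear change of coordinates, $g$ is the identity at its center. Then $h=g-\mathrm{Id}$ and $\ell$ are $O(\epsilon)$ on the ball, with $\epsilon=\rho^{\gamma_1}$, and the Hamiltonian constraint becomes
\[
|k|^2+\tfrac14|\p h|^2-\tfrac12\p_bh_{ai}\p_ah_{bi}=-\Delta_g\ell+O(\epsilon|Y|^2).
\]
Let $\chi$ be a cutoff to the ball and $\mathcal Y=\int\chi^2|Y|^2$. Consider
\[
\int\chi^2\Delta_g\ell,\qquad \int\chi^2|\p\ell|^2,\qquad \int\chi^2(\p_bh_{ai}\p_ah_{bi}-\p_bh_{bi}\p_ah_{ai}).
\]
Each is $O(\epsilon\mathcal Y+\epsilon\rho^{n-2})$. For the first, integrate by parts twice. For the second, integrate by parts once and use $|\Delta_g\ell|\les|Y|^2$. In the third, the bracket is the divergence of a term $O(|h||\p h|)$. Since $\p_bh_{bi}=\p_i\ell+O(\epsilon|Y|)$, we get $\mathcal Y\les\epsilon\mathcal Y+\epsilon\rho^{n-2}$. Therefore $\int_{B_\rho}|Y|^2\les\rho^{n-2+\gamma_1}$ for all $\rho\le1$.

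We recall a standard fact. Suppose $f$ is bounded and $\int_{B_\rho}|\Delta_gf|\les\rho^{n-2+a}$ on all balls with $\rho\le1$, for some $a>0$. Comparison with harmonic functions and the bound for the Green function show that $f$ is H\"older continuous. Caccioppoli's inequality then gives $\p f\in\M^{a'}$ for some $a'>0$. By \eqref{ell}, this applies first to $N$ and then to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{energy}]
Again let $q\le2$. The number $\alpha=\frac q2(1-\frac np)$ exceeds $\frac12$, and
\[
\|W\|_{\M^\alpha}\le\|W\|_{\M^{1-n/p}}^{q/2}\|W\|_{\M^0}^{1-q/2}\les w^{q/2}.
\]
Decreasing $\alpha$ if it equals $1$, we obtain $b\in L^2(0,T_*)$. By Theorem \ref{energy}, all Sobolev norms of $W$ are bounded. Since $\Delta_g\log N\le|k|^2$, the function $-\log N$ is at most the Green potential of $|k|^2$, which is bounded. The classical theorem \cite{CB,HKM} now gives a uniform time of existence for the data on all slices $t<T_*$. As $N\le1$, this extends the spacetime beyond $T_*$.
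\end{proof}

From now on we assume \eqref{A}. Implicit constants depend on $n,r,\alpha,\gamma,M$.

\subsection{Product estimates}
The letter $F$ stands for any smooth function. A \emph{multiplier at frequency $\la$} is a symbol $m$ supported in $|\xi|\sim\la$ (in $|\xi|\les1$ if $\la=1$) with $|\p^jm|\les\la^{-|j|}$. Since $G$ ranges in a compact set, a Fourier series in $G$ expands any smooth symbol as a rapidly convergent sum $a(G,\xi)=\sum_lF_l(G)a_l(\xi)$. We put
\[
a(G,D)f=\sum_lF_l(G)\,a_l(D)f,\qquad a(D,G)f=\sum_la_l(D)\big(F_l(G)f\big).
\]
Let $\epsilon_\la=\min(b\la^{-\alpha},\la^{-\gamma})$. We write $f=O^j_\la$ if
\[
\|f\|_\infty\les b^2\la^{j-2\alpha}\qquad\text{and}\qquad\|f\|_2\les\epsilon_\la E\la^{j-r}.
\]

\begin{lemma}\label{prod}
For a multiplier $m$ at frequency $\la$,
\begin{gather}
\|m(D)(F(G)W)\|_\infty\les\la\epsilon_\la,\qquad\|m(D)(F(G)W)\|_2\les E\la^{1-r},\label{p1}\\
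m(D)(F(G)W)=F(G)m(D)W+O^1_\la,\qquad m(D)(F(G)W\otimes W)=O^2_\la.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
By Morrey's lemma,
\begin{equation}\label{holder}
|G(x)-G(y)|\les\min(b|x-y|^\alpha,|x-y|^\gamma).
\end{equation}
The kernel of $m(D)$ decays rapidly at scale $\la^{-1}$. On balls of that radius the average of $|W|^2$ is $O(\la^2\epsilon_\la^2)$. This gives all the $L^\infty$ bounds.

For the $L^2$ bounds we may take $\la$ large. We use Moser's estimate $\|F(G)_\mu\|_2\les E\mu^{-r}$ for $\mu\ge2$. Split $W$ into frequencies $\ll\la$, $\sim\la$ and $\gg\la$. Their contributions to $[m(D),F(G)]W$ are bounded by
\[
E\la^{-r}\cdot\la\epsilon_\la,\qquad\epsilon_\la\cdot E\la^{1-r},\qquad\sum_{\mu\gg\la}\epsilon_\mu E\mu^{1-r}.
\]
This proves \eqref{p1} and the first half of \eqref{p2}. For the product of $F(G)W$ and $W$, use \eqref{p1} with the factor of higher frequency in $L^2$ and the other in $L^\infty$.
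\end{proof}

\subsection{The half-waves}
Let $\Pi(g,\xi)$ be the $g$-orthogonal projection onto the symmetric tensors $e$ with $\tr e=0$ and $e(\xi^\sharp,\cdot)=0$. We call these \emph{transverse traceless}. Put $\hat\xi=\xi/|\xi|_g$ and $Y_a=\p_ag$, and define
\[
\Sigma^\pm(g,\xi)Y=\Pi\big(k\pm\tfrac12\hat\xi^aY_a\big),\qquad R^\pm(g,\xi)e=\big(\tfrac12\Pi e,\ \pm\hat\xi\otimes\Pi e,\ 0\big).
\]
The three entries of $R^\pm e$ correspond to $k$, $\p g$ and $\p(N,\beta)$. We multiply $\Sigma^\pm$ by a radial cutoff which vanishes for $|\xi|\le1$ and equals $1$ for $|\xi|\ge2$, and set
\[
\psi^\pm=\Sigma^\pm(D,g)Y,\qquad\psi=\psi^+,\qquad\Sigma=\Sigma^+.
\]
Then $\psi^-=\bar\psi$, and $\psi_\la$ obeys the bounds \eqref{p1}.

\begin{lemma}\label{rep}
For a multiplier $m$ at a large frequency $\la$,
\begin{align}
m(D)(F(G)W)&=\sum_\pm F(G)\,(mR^\pm)(g,D)\psi^\pm+O^1_\la,\label{r1}\\
m(D)F(G)&=\sum_\pm\pm\,\p_gF(G)\Big[\Big(\frac{m\Pi}{i|\xi|_g}\Big)(g,D)\psi^\pm\Big]+O^0_\la.\label{r2}
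\end{align}
\end{lemma}

\begin{proof}
By the gauge conditions, \eqref{constr} and \eqref{ell}, the quantities
\[
g^{ij}k_{ij},\qquad g^{ij}(\p_ig_{jl}-\tfrac12\p_lg_{ij}),\qquad\operatorname{curl}\p G
\]
vanish, while
\[
\p_i(g^{ij}k_{jl}),\qquad\p_a(g^{ab}g^{ij}\p_bg_{ij}),\qquad\p_i\big(g^{ij}\p_j(N,\beta)\big)
\]
have the form $F(G)W\otimes W$. Divide the differential expressions by $|D|$ and collect all six into a symbol $\mathcal C(g,\xi)$ of degree zero. By \eqref{p2}, $m(D)\mathcal C(D,g)W=O^1_\la$.

The kernel of $\mathcal C$ consists of the vectors $(e,\xi\otimes e',0)$ with $e,e'$ transverse traceless. It has constant dimension, and $\sum_\pm R^\pm\Sigma^\pm$ is the identity on it. Hence $\mathrm{Id}=\sum_\pm R^\pm\Sigma^\pm+\mathcal K\mathcal C$ with a smooth symbol $\mathcal K$. By \eqref{p2}, coefficients can be moved across multipliers at the cost of $O^1_\la$, and \eqref{r1} follows. Applying \eqref{r1} to $\p F(G)$ gives \eqref{r2}.
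\end{proof}

\section{\bf Reduction to a null form estimate}\label{s3}

\subsection{The propagator}
For a symbol $a(\eta,\xi)$, let $a(f,f')$ be the bilinear multiplier that gives the weight $a(\eta,\xi)$ to $\hat f(\eta)\hat f'(\xi)$. We always write $\zeta=\xi+\eta$. If $a$ also depends on $g$, we set $g=g(x)$ afterwards.

Let $\tau^\pm(G,\xi)=\pm N|\xi|_g-\beta\cdot\xi$, cut off to zero near $\xi=0$ and unchanged for $|\xi|\ge1$. Expand $\tau=\tau^+$ as $\sum_lA_l(G)\tau_l(\xi)$ with real factors, where each $A_l$ is of the form $NF(g)$ or $\beta^j$. Define the Weyl paradifferential operator
\[
Hf=\sum_lh_l(A_l(G),f),\qquad h_l(\eta,\xi)=\chi\Big(\frac{\eta}{\langle\xi+\eta/2\rangle}\Big)\tau_l(\xi+\eta/2).
\]
Here $\chi$ is an even cutoff to a small ball, equal to $1$ near the origin. The operator $H$ is symmetric, so $L=\p_t+iH$ has a unitary propagator $U(t)$. We define $H^-,L^-,U^-$ from $\tau^-$ in the same way; they are obtained by complex conjugation. The sign is omitted when it is clear.

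\begin{lemma}\label{H}
\begin{enumerate}
\item[(i)] On functions of large frequency $\sim\la$, the operator $H-\tau(G,D)$ has a kernel bounded by $Cb\la^{1-\alpha}\la^n(1+\la|x-y|)^{-n-3}$.
\item[(ii)] If $w$ has frequency $\les\nu$, then $\|[H,w]\|_{L^2\to L^2}\les\nu\|w\|_\infty$.
\item[(iii)] Let $a$ be supported in $|\xi|\sim\la$ with $\int|\check a(y)|(1+\la\theta|y|)\,dy\les1$. Then $[H,a(D)]$ has norm $O(\theta^{-1}b\la^{1-\alpha})$ on $L^2$ and on $L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $H$ according to $|\xi+\eta/2|\sim\la$. The kernel of one piece has size $\la^{n+1}$ and decays rapidly at scale $\la^{-1}$. It involves $A_l(G)$ only through averages at that scale. So (i) follows from \eqref{holder}. In (ii), the pieces with $\la\les\nu$ have norm $O(\la)$. The others give almost orthogonal commutators of norm $O(\|\p w\|_\infty)$. For (iii), write $a(D)$ as an average of translations and use $\|\p A_l(G)_{\les\la}\|_\infty\les b\la^{1-\alpha}$.
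\end{proof}

For a path $f:I\to L^2$ with a given sign, let
\[
[f]_I^2=\sup\sum_j\|U^*f(t_{j+1})-U^*f(t_j)\|_2^2,\qquad\|f\|_{V}=\sup_I\|f\|_2+[f]_I,
\]
where the supremum is over partitions of $I$. Fix a radial bump function $\chi_0$ supported away from the origin and equal to $1$ on $\frac14\le|\xi|\le4$. We define the \emph{momentum at frequency $\mu$} to be the commuting tuple
\[
X_\mu=\big(\chi_0(D/\mu),\ \chi_0(D/\mu)D/\mu\big).
\]
Let $\Lambda_\mu(I)$ be the quadratic variation of $U^*X_\mu U$ on $I$, defined like $[f]_I$ but with the operator norm. Put $\Lambda(I)=\sup_\mu\Lambda_\mu(I)$. For a regular solution this is finite on compact intervals, because $\|[H,X_\mu]\|\les\|\p G\|_\infty$. The squares of $[f]_I$ and $\Lambda_\mu(I)$ are superadditive in $I$.

\subsection{Null forms}
Given signs $\iota_0,\iota_1,\iota_2$, introduce the signed directions
\[
\omega_0=\iota_0\eta/|\eta|,\qquad\omega_1=\iota_1\xi/|\xi|,\qquad\omega_2=\iota_2\zeta/|\zeta|.
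\]
Let $\nu,\la'\les\la$ and $\vk=1+\la/\la'$. A \emph{null symbol at frequencies $(\nu,\la,\la')$} is a symbol $\fn(g,\eta,\xi)$ with three properties.
\begin{itemize}
\item It is supported in $|\eta|\sim\nu$, $|\xi|\sim\la$, $|\zeta|\sim\la'$.
\item It is $O(\vk)$, and each derivative $\p_g$, $\nu\p_\eta$ or $\la\p_\xi$ costs at most a factor $\vk$.
\item It vanishes to second order on the set $\omega_0=\omega_1=\omega_2$.
\end{itemize}
The associated \emph{null form} is
\[
\N(f,f')=\int_{\R^n}N\,\fn(\psi^{\iota_0},f)\,\overline{f'}\,dx .
\]
Below, exponents of $\vk$ denoted by $C$ do not depend on $r$.

\begin{proposition}[Null form estimate]\label{null}
If $\|b\|_{L^2(I)}\le1$ and the paths $f,f'$ have signs $\iota_1,\iota_2$, then
\[
\Big|\int_I\N(f,f')\,dt\Big|\les\vk^C\nu^{-\delta/2}\|b\|_{L^2(I)}\big(1+\Lambda(I)\big)\|f\|_V\|f'\|_V .
\]
\end{proposition}

The next lemma is the only place where the precise nonlinear terms of the evolution equations matter.

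\begin{lemma}\label{struct}
\begin{enumerate}
\item[(i)] $\|L\psi_\la\|_\infty\les b^2\la^{2-2\alpha}$.
\item[(ii)] $\langle L\psi_{\la'},f'\rangle$ is a sum over $\la\gtrsim\la'$ and $\nu\les\la$. Each term consists of boundedly many null forms $\N(\psi^\pm_{\sim\la},f')$ at frequencies $(\nu,\la,\la')$, with $\iota_2=+$, and an error
\[
O\big(\vk^Cb^2\nu^{-2\delta}E\la^{1-r}\|f'\|_2\big).
\]
\item[(iii)] For a multiplier $m$ at frequency $\la$, $\langle[H,m(D)]f,f'\rangle$ is a sum over $\nu\les\la$ of boundedly many null forms $\N(f,f')$ with $\vk\sim1$ and $\iota_1=\iota_2=+$, and an error $O(b^2\|f\|_2\|f'\|_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The equation for $\psi$.} In harmonic coordinates,
\[
R_{ij}=-\tfrac12g^{ab}\p_a\p_bg_{ij}+\tfrac12g^{ab}g^{cd}\p_ag_{ic}\p_bg_{jd}+S_{ij}.
\]
Here $S$ is a sum of contractions of $\p g\otimes\p g$ in which the two derivative indices are not contracted with each other. Hence \eqref{evol} takes the form
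\[
\p_tY=(\beta^j+N\A^j)\p_jY+NQ(Y,Y)+Z,\qquad\A^j(k,Y_a)=\big(-\tfrac12g^{jb}Y_b,\ -2\delta^j_ak\big).
\]
The term $Q$ has only a $k$-component, namely the quadratic part of $R_{ij}$ minus $2k\cdot k$. The term $Z$ consists of terms $F(G)W\,\p(N,\beta)$ and terms $\p_iZ_j+\p_jZ_i$, where $ij$ are the tensor indices and $Z_j=F(G)\p(N,\beta)$.

Differentiate $\hat\psi(\zeta)=\int e^{-iy\cdot\zeta}\Sigma(g(y),\zeta)Y(y)\,dy$ in time and integrate by parts in $y$. We have $\zeta_j\Sigma\A^j=-|\zeta|_g\Sigma$, and $\Pi$ annihilates $\zeta_iZ_j+\zeta_jZ_i$. It follows that $L\psi=T_1+T_2+T_3+T_4$, where
\begin{gather*}
T_1=i\big(H-\tau(D,G)\big)\psi,\qquad T_2=i\tau(D,G)\psi-i(\tau\Sigma)(D,G)Y,\\
T_3=\mathcal Q(D,g)(NY\otimes Y).
\end{gather*}
The term $T_4$ is a sum of multipliers of order zero applied to $F(G)W\,\p(N,\beta)$. The symbol in $T_3$ is
\begin{equation}\label{Q}
\mathcal Q(Y,Y')=\Sigma\big(Q(Y,Y')-\p_g\A^j[Y_j]Y'\big)-\p_g\Sigma[2k]Y'-\p_g\Sigma[Y_j]\A^jY'.
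\end{equation}
The terms $T_1$, $T_2$ and $[H,m(D)]$ are sums of bilinear multipliers. Their first argument is $A_l(G)$, and their second is $\psi$, $F(g)Y$ and $f$ respectively. Up to constant factors their symbols are
\begin{equation}\label{symb}
h_l(\eta,\xi)-\tau_l(\zeta),\qquad\tau_l(\zeta)\big(\Sigma_{l'}(\xi)-\Sigma_{l'}(\zeta)\big),\qquad h_l(\eta,\xi)\big(m(\xi)-m(\zeta)\big).
\end{equation}
On dyadic regions these are smooth at the natural scales, and have size $\min(\langle\eta\rangle,\langle\zeta\rangle)$.

\emph{Proof of {\rm(i)}.} The terms $T_3$ and $T_4$ are covered by \eqref{p2}. For $T_1$, $T_2$ and $[H,P_\la]\psi$, use \eqref{p1} and \eqref{holder}. Inputs of frequency $\les\la$ contribute $b^2\la^{2-2\alpha}$. Two inputs of frequency $\mu\gg\la$ contribute $b^2\la\mu^{1-2\alpha}$, which is summable because $\alpha>\frac12$.

\emph{The errors in {\rm(ii)} and {\rm(iii)}.} Decompose each bilinear term dyadically, with input frequencies $\nu\les\la$ and output frequency $\la'$. Each piece has a kernel concentrated at distances $\les\vk/\nu$. If $\min(\nu,\la')\les1$, the whole piece is an admissible error by \eqref{p1}.

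Otherwise, insert \eqref{r1} or \eqref{r2} for each input other than $\psi$ or $f$. We estimate a remainder in the input of frequency $\nu$ in $L^\infty$, and a remainder in the other input in $L^2$. Then, using \eqref{holder}, we evaluate all coefficients at the point $x$ where $f'$ is evaluated. The resulting errors are $\vk^C$ times
\[
b^2\nu^{1-2\alpha}\cdot E\la^{1-r}\quad\text{or}\quad b\nu^{1-\alpha}\cdot b\la^{-\alpha}E\la^{1-r},
\]
as claimed. In (iii), $E\la^{1-r}$ is replaced by $\|f\|_2$.

The term $T_4$ leaves no main term, because the last entry of $R^\pm$ is zero. The coefficients $A_l=\beta^j$ leave none either. Every main term has exactly one factor $N$ and otherwise depends only on $g$. It remains to check the vanishing.

\emph{The null structure.} Let $\theta=\max|\omega_i-\omega_j|$. After the substitution \eqref{r2} and summation in $l$, each symbol in \eqref{symb} is a combination of the expressions
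\[
\p_g|\xi'|_g[e]=-\frac{e(\xi'^\sharp,\xi'^\sharp)}{2|\xi'|_g},\qquad\xi'\in\{\zeta,\ \xi+\eta/2\},
\]
with $e$ transverse to $\eta$. These vanish to second order when $\xi$ is parallel to $\eta$.

The symbol \eqref{Q} is covariant under linear changes of coordinates, so we may take $g=\mathrm{Id}$. Its arguments are $Y=(\frac12e,\omega_0\otimes e)$ and $Y'=(\frac12e',\omega_1\otimes e')$, where $e,e'$ are transverse traceless for $\omega_0,\omega_1$. Because of the factor $\Sigma$, it suffices to pair the first term of \eqref{Q} with a tensor $e''$ that is transverse traceless for $\omega_2$. Contracting any $\omega_i$ into any of $e,e',e''$ gives a factor $O(\theta)$, and contracting two of them into the same tensor gives $O(\theta^2)$. So $S$ contributes $O(\theta^2)$. The term $\p_g\A^j[Y_j]Y'$ vanishes, since $e\,\omega_0=0$. What is left is
\[
\tfrac12(\omega_0\cdot\omega_1-1)\tr(ee'e'')=O(\theta^2).
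\]
The last two terms of \eqref{Q} add up to
\[
-\p_g\Sigma[e]\Big(\tfrac12(1-\omega_0\cdot\omega_1)e',\ (\omega_1-\omega_0)\otimes e'\Big).
\]
When $\p_g$ falls on $\Pi$, we get the factor $1-\omega_0\cdot\omega_1+\omega_2\cdot(\omega_1-\omega_0)=O(\theta^2)$. When it falls on $\hat\zeta^a$, we get the product of $\p_g\hat\zeta[e]=O(|e\,\omega_2|)=O(\theta)$ with $\omega_1-\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy} assuming Proposition \ref{null}]
Since $b\ge1$, it suffices to find $\varepsilon>0$ such that $\sup_IE\les E(t_0)$ on every compact interval $I=[t_0,t_1]$ with $\|b\|_{L^2(I)}\le\varepsilon$.

We have $\frac d{dt}U^*X_\mu U=iU^*[H,X_\mu]U$. Apply Lemma \ref{struct}(iii) and Proposition \ref{null} to two solutions of $Lf=0$. The increment of $U^*X_\mu U$ over $J\subset I$ is then $O\big(\|b\|_{L^2(J)}(1+\Lambda(I))\big)$. Squaring and summing over a partition gives $\Lambda(I)\les\varepsilon(1+\Lambda(I))$. Hence $\Lambda(I)\le1$ for small $\varepsilon$.

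Next let
\[
\mathcal E=\sup_IE+\sup_\la\la^{r-1}\|\psi_\la\|_V,
\]
which is finite for a regular solution. Pair $L\psi_{\la'}$ with a solution of $Lf'=0$ of unit norm. By Lemma \ref{struct}(ii) and Proposition \ref{null}, the increment of $U^*\psi_{\la'}$ over $J\subset I$ is bounded by
\[
\|b\|_{L^2(J)}\,\mathcal E\sum_{\la\gtrsim\la'}(\la/\la')^C\la^{1-r}\les\|b\|_{L^2(J)}\,\mathcal E\,\la'^{\,1-r},
\]
provided $r>C+1$. Therefore
\begin{equation}\label{e1}
\sup_\la\la^{r-1}\|\psi_\la\|_V\les E(t_0)+\varepsilon\mathcal E.
\end{equation}

It remains to recover $W$. Multiplying \eqref{ell} by $1-N$ and by $\beta$, both of which are bounded, gives $\|W\|_2\les\|Y\|_2$. Lemma \ref{prod} and \eqref{evol} give $\|\p_tY\|_2\les bE$. Thus $\|W\|_2\les E(t_0)+\varepsilon\mathcal E$ on $I$. We use this for frequencies $\la\le\la_1$. For $\la>\la_1$ we use \eqref{r1}, which gives
\[
\|W_\la\|_2\les\|\psi_{\sim\la}\|_2+\la^{1-r-\gamma}E.
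\]
Together with \eqref{e1}, this yields
\[
\mathcal E\les\la_1^{r-1}\big(E(t_0)+\varepsilon\mathcal E\big)+\la_1^{-\gamma}\mathcal E.
\]
Choose $\la_1$ large and then $\varepsilon$ small.
\end{proof}

\section{\bf Proof of the null form estimate}\label{s4}

We may assume that $\nu$ is large, since $|\N(f,f')|\les\vk^Cb\nu^{1-\alpha}\|f\|_2\|f'\|_2$. We write the proof for $\vk\sim1$. For general $\vk$ the same proof applies, with the relative radius of the balls in Section \ref{dec} reduced by a fixed power of $\vk$. Every constant then depends polynomially on that radius, on the ratio $\la/\la'$, and on a fixed number of derivatives of $\fn$. So it is $O(\vk^C)$.

Normalize $\|f\|_V=\|f'\|_V=1$, and put
\[
u=\nu^{-1}\psi^{\iota_0}_{\sim\nu},\qquad\sigma=b\nu^{-\alpha},\qquad\mathfrak e=b^2\nu^{-\delta}(\log\nu)^{C}.
\]
The power of the logarithm may grow from line to line. Terms of size $O(\mathfrak e)$ are acceptable. We have
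\begin{equation}\label{acc}
\|u\|_\infty\les\sigma,\qquad\|Lu\|_\infty+b\nu^{1/2}\sigma\les\mathfrak e.
\end{equation}

\subsection{Angular decomposition}\label{dec}
Let
\[
\Omega(g,\eta,\xi)=\iota_0|\eta|_g+\iota_1|\xi|_g-\iota_2|\zeta|_g .
\]
Put $\varrho=\nu$ if $\iota_1=\iota_2$, and $\varrho=\la$ otherwise. Then $\Omega$ is a symbol of size $\varrho$, and
\[
\Omega\cdot(\Omega+2\iota_2|\zeta|_g)=\iota_0\iota_1|\eta|_g|\xi|_g\,|\iota_0\hat\eta-\iota_1\hat\xi|_g^2 .
\]
Localize $\eta$ and $\xi$ to balls of small relative radius. By the identity, one of two cases holds on fixed enlargements of these balls.
\begin{enumerate}
\item[(I)] $|\Omega|\sim\varrho$.
\item[(II)] $\varrho\sim\nu$ and $|\Omega|\sim\nu|\omega_0-\omega_1|^2$. Moreover $\omega_2=\omega_0$ wherever $\omega_0=\omega_1$.
\end{enumerate}

In case (II), split $\fn$ into the pieces $|\omega_0-\omega_1|\sim\theta$, for dyadic $\theta>\nu^{-1/4}$, and a last piece $|\omega_0-\omega_1|\les\nu^{-1/4}$. For each $\theta$, use a partition of unity in $\omega_1$ subordinate to caps $\ka$ of radius $\theta$. Let $\Gamma^\ka_i(\theta')$, $i=0,1,2$, be the part of the enlarged ball for $\eta$, $\xi$, $\zeta$ on which $\omega_i$ is within $\theta'$ of the center of $\ka$. For fixed $i$, the boxes $\Gamma_i^\ka(C\theta)$ have bounded overlap. In case (I) we take $\theta=1$ and a single $\ka$, and the $\Gamma_i^\ka$ are the enlarged balls.

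On the boxes $\Gamma_0^\ka(C\theta)\times\Gamma_1^\ka(C\theta)$, the symbols $\fn$ and $\Omega$ are smooth at the scale of the boxes. Their sizes are $\theta^2$ and
\[
d:=\varrho\theta^2,
\]
and their kernels have $L^1$ norms of these sizes. By orthogonality in $\ka$, the last piece contributes $O(\nu^{1/2}\sigma)$, which is acceptable.

On each other piece, expand $\fn/\Omega$ in a Fourier series in $(g,\eta,\xi)$. This reduces it to a rapidly convergent sum of forms
\[
\sum_\ka\int NF(g)\,\Omega(v_\ka,m_\ka(D)f)\,\overline{f'}\,dx,\qquad v_\ka=\frac\nu\varrho\,a_\ka(D)u.
\]
Here $a_\ka$ and $m_\ka$ are bump functions adapted to $\Gamma^\ka_0(C\theta)$ and $\Gamma^\ka_1(C\theta)$, and $F$ does not depend on $\ka$. With $\sigma_0=(\nu/\varrho)\sigma$ we have $\|v_\ka\|_\infty\les\sigma_0$.

Expand $NF(g)\Omega$ in $G$ and truncate the coefficients to frequencies $\ll\la\theta$. By \eqref{holder} and orthogonality, the error is $O(b(\la\theta)^{-\alpha}d\sigma_0)=O(b\nu^{1/2}\sigma)$. After the truncation we may insert, in front of $f'$, bump functions $m'_\ka(D)$ adapted to $\Gamma_2^\ka(C\theta)$. We then undo the truncation at the same cost. There are $O(\log\nu)$ values of $\theta$, so it suffices to estimate
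\begin{equation}\label{Nth}
\N_\theta=\sum_\ka\int NF(g)\,\Omega(v_\ka,f_\ka)\,\overline{f'_\ka}\,dx,\qquad f_\ka=m_\ka(D)f,\quad f'_\ka=m'_\ka(D)f'.
\end{equation}

\subsection{Integration by parts in time}
Let $c=F(g)_{\le\nu}$. Write $H_j$, $L_j$ for the operators of sign $\iota_j$. For a function $v$ with spectrum in the enlarged ball for $\eta$, define the operator
\[
\D(v)=(\p_tc)v-ic(H_0v)+i(H_2\,cv-cv\,H_1).
\]
If $L_1\phi=0$ and $L_2\phi'=0$, then
\begin{equation}\label{ibp}
\frac d{dt}\langle cv\phi,\phi'\rangle=\big\langle(\D(v)+cL_0v)\phi,\phi'\big\rangle.
\end{equation}
When $\iota_1\ne\iota_2$, we replace multiplication by $cv$ throughout by $\tilde P\,cv\,\tilde P$, where $\tilde P$ is a multiplier at frequency $\la$ equal to $1$ near the balls for $\xi$ and $\zeta$. By Lemma \ref{H}(iii), this changes the formulas below only within their stated errors.

Since $\p_tF(g)$ has the form $F(G)W$, \eqref{p1} gives $\|\p_tc\|_\infty\les b\nu^{1-\alpha}$. Summing Lemma \ref{H}(ii) over the dyadic pieces of $c$ gives $\|[H,c]\|\les b\nu^{1-\alpha}$. Now let $\phi$ have spectrum in the enlarged ball for $\xi$, and apply Lemma \ref{H}(i). If $\iota_1=\iota_2$, the kernel of $[H,v]$ contains the factor $v(y)-v(x)$, which gains $\nu/\la$. The terms with $\beta$ cancel, and we obtain
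\begin{equation}\label{D1}
\|\D(v)\phi+iNF(g)\Omega(v,\phi)\|_2\les b\varrho^{1-\alpha}\|v\|_\infty\|\phi\|_2 .
\end{equation}
The adjoint satisfies the analogous bound. Consequently,
\begin{equation}\label{D2}
|\langle\D(v)\phi,\phi'\rangle|\les(\varrho\theta'^2+b\varrho^{1-\alpha})\|v\|_\infty\|\phi\|_2\|\phi'\|_2
\end{equation}
whenever $v$ has spectrum in $\Gamma^\ka_0(\theta')$ and, in addition, either $\phi$ has spectrum in $\Gamma_1^\ka(\theta')$ or $\phi'$ has spectrum in $\Gamma_2^\ka(\theta')$. For $\theta'\sim1$, \eqref{D2} holds for all $\phi,\phi'$, by Lemma \ref{H}(ii) or because of the cutoffs $\tilde P$. By \eqref{D1},
\begin{equation}\label{ND}
\sum_\ka\langle\D(v_\ka)f_\ka,f'_\ka\rangle=-i\N_\theta+O(\mathfrak e),\qquad|\N_\theta|\les d\sigma_0.
\end{equation}

\subsection{Control of the angular cutoffs}
We use the following theorem of Nazarov and Peller \cite{NP}. If $A$ and $B$ are two $j$-tuples of commuting self-adjoint operators and $\mathfrak m\in B^1_{\infty,1}(\R^j)$, then
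\[
\|\mathfrak m(A)-\mathfrak m(B)\|\le C_j\|\mathfrak m\|_{B^1_{\infty,1}}\max_i\|A_i-B_i\|.
\]
Put $\Lambda_*(J)^2=\sum_{\mu\sim\la}\Lambda_\mu(J)^2$.

\begin{lemma}\label{lip}
Let $(m_\ka)$ have boundedly overlapping supports in $|\xi|\sim\la$, with $|\p^jm_\ka|\les(\la\theta)^{-|j|}$ for $|j|\le2$. Then for $t,t'\in J$ and $\phi\in L^2$,
\[
\sum_\ka\big\|\big(U^*m_\ka(D)U\big|_{t}-U^*m_\ka(D)U\big|_{t'}\big)\phi\big\|_2^2\les\theta^{-2}\Lambda_*(J)^2\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
By averaging over signs, it suffices to treat the single multiplier $m=\sum\pm m_\ka$. We may assume that it is supported in $\mu/2\le|\xi|\le2\mu$. Then $m(D)=\mathfrak m(X_\mu)$, where $\mathfrak m(x_0,x)=\chi_1(x_0)m(\mu x/x_0)$ and $\chi_1$ is a cutoff near $1$. Since $\|\mathfrak m\|_\infty\les1$ and $\|\p^2\mathfrak m\|_\infty\les\theta^{-2}$, we have $\|\mathfrak m\|_{B^1_{\infty,1}}\les\theta^{-1}$. Apply the theorem to $U^*X_\mu U$ at the two times.
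\end{proof}

For the cutoffs on $u$ we use the following result, which is proved in Section \ref{s5}. In it, $\p_\perp$ denotes derivatives orthogonal to the center of $\ka$.

\begin{proposition}[Normalization]\label{norm}
In case {\rm(II)}, let $J$ be an interval with $|J|\gtrsim d^{-1}$ and $\|b\|_{L^2(J)}\le\theta$. Then there is a function $z_\ka$ on $J\times\R^n$, with spectrum in the enlarged ball for $\eta$, such that at each time
\begin{gather*}
\|z_\ka\|_\infty\les\theta^{-1}\|b\|_{L^2(J)}\,\sigma,\\
\|L_0(v_\ka+z_\ka)\|_\infty+d\|z_\ka\|_\infty+\nu^{-1}\|\p_\perp^2z_\ka\|_\infty\les\mathfrak e.
\end{gather*}
\end{proposition}

In case (I) these bounds hold with $z_\ka=0$, by \eqref{acc} and Lemma \ref{H}(iii).

\begin{proof}[Proof of Proposition \ref{null} assuming Proposition \ref{norm}]
Let
\[
\Phi(t)=\sum_\ka\langle cv_\ka f_\ka,f'_\ka\rangle,
\]
so that $|\Phi|\les\sigma_0$. For $J=[t_0,t_1]\subset I$ with $|J|\sim d^{-1}$, put
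\[
\delta_J=\theta^{-1}\big(\Lambda_*(J)+\|b\|_{L^2(J)}\big)+[f]_J+[f']_J .
\]
We claim that
\begin{equation}\label{local}
\Big|\Phi(t_1)-\Phi(t_0)+i\int_J\N_\theta\Big|\les(\log\nu)^2\Big(\sigma_0(t_0)+\sigma_0(t_1)+d\int_J\sigma_0\Big)\delta_J+\int_J\mathfrak e .
\end{equation}
If $\delta_J\ge1$, this follows from $|\Phi|\les\sigma_0$ and $|\N_\theta|\les d\sigma_0$. Assume $\delta_J<1$, so that Proposition \ref{norm} applies.

Let $\phi_\ka$ and $\phi'_\ka$ solve $L_1\phi_\ka=0$ and $L_2\phi'_\ka=0$, with data $f_\ka(t_0)$ and $f'_\ka(t_0)$. Put $y_\ka=\phi_\ka-f_\ka$. By Lemma \ref{lip}, $\|y\|_{\ell^2_\ka L^2}\les\delta_J$ on $J$. Next apply that lemma to a single cutoff adapted to $\Gamma_1^\ka(\theta')$ and equal to $1$ on the support of $m_\ka$. It shows that the part of $\phi_\ka$ with spectrum outside $\Gamma_1^\ka(\theta')$ has norm $\les\Lambda_*(J)\|\phi_\ka\|_2/\theta'$.

Split frequency space into $\Gamma_1^\ka(C\theta)$, dyadic shells of aperture $\theta'$, and the complement of a box of fixed aperture, for which we put $\theta'\sim1$. The corresponding components satisfy
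\begin{equation}\label{shell}
\|y^{\theta'}\|_{\ell^2_\ka L^2}\les\delta_J\,\theta/\theta',\qquad\|\phi^{\theta'}\|_{\ell^2_\ka L^2}\les\theta/\theta',\qquad\theta\les\theta'\les1 .
\end{equation}
The same holds for $y'_\ka=\phi'_\ka-f'_\ka$ and $\phi'_\ka$.

Integrate \eqref{ibp} over $J$, with $v=v_\ka+z_\ka$, $\phi=\phi_\ka$ and $\phi'=\phi'_\ka$, and sum over $\ka$. The boundary terms equal $\Phi(t_1)-\Phi(t_0)$ up to $O\big((\sigma_0(t_0)+\sigma_0(t_1))\delta_J\big)$. The term with $L_0(v_\ka+z_\ka)$ is acceptable.

For the term with $\D(v_\ka)$, write
\[
\langle\D(v_\ka)\phi_\ka,\phi'_\ka\rangle=\langle\D(v_\ka)f_\ka,f'_\ka\rangle+\langle\D(v_\ka)y_\ka,\phi'_\ka\rangle+\langle\D(v_\ka)f_\ka,y'_\ka\rangle.
\]
The first term gives $-i\N_\theta+O(\mathfrak e)$ by \eqref{ND}. By \eqref{D2} and \eqref{shell}, the other two are bounded by
\[
\sum_{\theta',\theta''}\varrho\min(\theta',\theta'')^2\,\sigma_0\,\frac{\delta_J\theta^2}{\theta'\theta''}+\mathfrak e\les(\log\nu)^2d\sigma_0\delta_J+\mathfrak e .
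\]

For the term with $\D(z_\ka)$, split $z_\ka$ smoothly into pieces of aperture $\theta_*\gtrsim\theta$. By Proposition \ref{norm}, each piece satisfies $\nu\theta_*^2\|z_\ka^{\theta_*}\|_\infty\les\mathfrak e$. Use \eqref{D2} with the aperture $\max(\theta_*,\min(\theta',\theta''))$. Since
\[
\max\big(\theta_*,\min(\theta',\theta'')\big)^2\,\frac{\theta^2}{\theta'\theta''}\les\theta_*^2,
\]
this term is acceptable. This proves \eqref{local}.

We now sum over $I$. Note that
\[
\Big(d\int_I\sigma_0^2\Big)^{1/2}\les\theta\,\nu^{-\delta}\|b\|_{L^2(I)}.
\]
By the Cauchy--Schwarz inequality, the left side bounds $\int|\N_\theta|$ over any subinterval of length $O(d^{-1})$. So we may assume $|I|\ge6/d$. Divide $I$ into pieces of length between $1/d$ and $2/d$. In every second piece choose a time $t_i$ at which $\sigma_0^2$ is at most its average over that piece. Then
\[
\sum_i\sigma_0(t_i)^2\le d\int_I\sigma_0^2 .
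\]
Add up \eqref{local} over the intervals $J_i=[t_i,t_{i+1}]$. The values of $\Phi$ telescope. The two that remain, and the two end intervals, are bounded by $(d\int_I\sigma_0^2)^{1/2}$. By superadditivity,
\[
\Big(\sum_i\delta_{J_i}^2\Big)^{1/2}\les\theta^{-1}\big(1+\Lambda(I)\big).
\]
The factors $\theta$ and $\theta^{-1}$ cancel, and the Cauchy--Schwarz inequality gives
\[
\Big|\int_I\N_\theta\Big|\les(\log\nu)^C\nu^{-\delta}\|b\|_{L^2(I)}\big(1+\Lambda(I)\big).
\]
Summation over $\theta$ completes the proof.
\end{proof}

\section{\bf Normalization of the wave fronts}\label{s5}

In this section we prove Proposition \ref{norm}. By conjugation and rotation we may assume that $\iota_0=+$ and that $\ka$ is centered at $e_n$. The indices $A,B$ range over $1,\dots,n-1$. We write $v=a(D)u$ and take $d=\nu\theta^2\ge\nu^{1/2}$. By Lemma \ref{H}(iii), we may replace $u$ by a smooth projection to the enlarged ball without affecting \eqref{acc}. Except in \eqref{sup}, all estimates are made at a fixed time in $J$.

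We first obtain a bound which is uniform on $J$. Lemma \ref{struct}(i) gives
\[
\|\p_t\psi_\mu\|_\infty\les b\mu^{2-\alpha}+b^2\mu^{2-2\alpha}.
\]
For $\mu\gtrsim d$, every point of $J$ lies in a subinterval of length $\sim\mu^{-1}$. Averaging over it, we get
\begin{equation}\label{sup}
\sup_J\mu^{-1}\|\psi_\mu\|_\infty\les\mu^{-\delta}\|b\|_{L^2(J)}\le\mu^{-\delta}\theta .
\end{equation}

Let $V^0=\p_\xi\tau(G,e_n)$ be the group velocity in the direction $e_n$. Set
\[
V=V^0_{\le\nu},\qquad X=\p_t+V\cdot\p,\qquad X^\mu=\p_t+V^0_{\le\mu}\cdot\p .
\]
By homogeneity, the last component of $V^0$ is $\tau(G,e_n)$.

\subsection{The approximate optical function}
\begin{lemma}\label{phase}
For $d<\mu\le\nu$ there is a real function $\varphi^\mu$ of frequency $\les\mu$ with
\[
\|\p\varphi^\mu\|_\infty\les(\log\nu)\,\mu^{-1}\|\psi_{\sim\mu}\|_\infty,
\]
such that $\mathfrak r^\mu=\tau(G,e_n)_\mu-X^\mu\varphi^\mu$ has frequency $\les\mu$ and
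\[
\|\mathfrak r^\mu\|_\infty\les(\log\nu)\big(\theta^{1/2}b\mu^{-\alpha}+b^2\mu^{-2\alpha}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{r2},
\[
\tau(G,e_n)_\mu=\mu^{-1}\sum_\pm N\,s^\pm(g,D)\psi^\pm+O^0_\mu .
\]
Here $s^\pm$ are multipliers at frequency $\mu$, depending smoothly on $g$. As in Lemma \ref{struct}, they vanish to second order on the line $\R e_n$. On the other hand,
\[
V^0\cdot\eta-\tau^\pm(G,\eta)=N\varpi^\pm(g,\eta),\qquad\varpi^\pm=\frac{\langle e_n,\eta\rangle_g}{|e_n|_g}\mp|\eta|_g,
\]
and $|\varpi^\pm|\sim\mu\,\big|\pm\eta/|\eta|-e_n\big|^2$.

The part of $s^\pm$ on which $\big|\pm\eta/|\eta|-e_n\big|\les\theta^{1/2}$ has a kernel of $L^1$ norm $O(\theta)$. It contributes $O(\theta b\mu^{-\alpha})$ to $\mathfrak r^\mu$.

Split the rest into $O(\log\nu)$ dyadic shells of aperture $\theta_1\ge\theta^{1/2}$. On each shell, expand $\mu s^\pm/(i\varpi^\pm)=\sum_lF_l(g)s_l(\eta)$. The $s_l$ satisfy the hypothesis of Lemma \ref{H}(iii) with aperture $\theta_1$. Let $\varphi^\mu$ be the real part of the sum of all the terms
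\[
\mu^{-2}F_l(g)_{\le\mu}\,s_l(D)\psi^\pm .
\]
The gradient bound is clear. To apply $X^\mu$, write
\[
X^\mu=L^\pm+i(V^0_{\le\mu}\cdot D-H^\pm).
\]
By Lemma \ref{H}(i), the second operator acts as $iN\varpi^\pm(g,D)$, up to an error $O(b\mu^{1-\alpha})$. Its main term reproduces the chosen part of $\tau(G,e_n)_\mu$.

The term containing $s_l(D)L\psi_{\sim\mu}$ is $O(b^2\mu^{-2\alpha})$, by Lemma \ref{struct}(i). The remaining errors come from $[H,s_l(D)]$, from $X^\mu F_l(g)_{\le\mu}$, and from the truncation of coefficients. By \eqref{sup}, they are bounded by
\[
\theta^{-1/2}\,b\mu^{1-\alpha}\,\mu^{-2}\|\psi_{\sim\mu}\|_\infty\les\theta^{1/2}b\mu^{-\alpha}.\qedhere
\]
\end{proof}

Put $\varphi=\sum_{d<\mu\le\nu}\varphi^\mu$ and $\vartheta=\theta^{-1}\sum_\mu\|\p\varphi^\mu\|_\infty$. Since $\nu$ is large, \eqref{sup} and \eqref{p1} give
\begin{equation}\label{vth}
\vartheta\le\theta^{-1}\|b\|_{L^2(J)}\le1,\qquad d\vartheta+\|\p^2\varphi\|_\infty\les(\log\nu)\,b\nu^{1/2}.
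\end{equation}
The level sets of $x_n-\varphi$ are the normalized wave fronts.

\subsection{Proof of Proposition \ref{norm}}
Let $\Theta(x)=x-\varphi(x)e_n$, and define
\[
K(x,x')=\check a\big(\Theta(x)-\Theta(x')\big),\qquad K_0(x,x')=\check a(x-x'),
\]
\[
v^\sharp(x)=\int K(x,x')u(x')\,dx'.
\]
Replacing $K$ by $K_0$ in the last formula gives $v$. Put $z_0=v^\sharp-v$.

Let $\mathfrak b$ denote any kernel bounded by
\[
C\nu^n\theta^{n-1}\big(1+\nu|x_n-x'_n|+\nu\theta|x_\perp-x'_\perp|\big)^{-n-3}.
\]
We have $|\varphi(x)-\varphi(x')|\le\vartheta\theta|x-x'|$. A transverse derivative of $\check a$ costs $\nu\theta$, and a derivative in the last variable costs $\nu$. The chain rule therefore gives
\begin{equation}\label{K}
K=\mathfrak b,\qquad K-K_0=\vartheta\,\mathfrak b,\qquad\nu^{-1}\p_\perp^2(K-K_0)=\big(d\vartheta+\|\p^2\varphi\|_\infty\big)\mathfrak b,
\end{equation}
for derivatives in either $x$ or $x'$. By \eqref{vth} and \eqref{acc}, $z_0$ satisfies all the bounds required of $z_\ka$, except the one involving $L$.

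To obtain that one, we start from
\begin{equation}\label{Xv}
Xv^\sharp=\int\nabla\check a\big(\Theta(x)-\Theta(x')\big)\cdot\big(X\Theta(x)-X\Theta(x')\big)u\,dx'+\int K\,(Xu+u\operatorname{div}V)\,dx'.
\end{equation}

\emph{The first integral.} On the kernel, $|x-x'|$ has size $(\nu\theta)^{-1}$. The transverse components are $X\Theta_A=V^A$. By \eqref{holder}, they contribute $\nu\theta\cdot b(\nu\theta)^{-\alpha}\|u\|_\infty\le b\nu^{1/2}\|u\|_\infty$. The last component is
\[
X\Theta_n=\tau(G,e_n)_{\le d}+\sum_\mu\mathfrak r^\mu-\sum_\mu(V-V^0_{\le\mu})\cdot\p\varphi^\mu .
\]
Its three terms contribute $\|u\|_\infty$ times, respectively,
\begin{align*}
\theta^{-1}bd^{1-\alpha}&\le b\nu^{1/2},\\
\sum_\mu\min(\nu,\mu/\theta)\|\mathfrak r^\mu\|_\infty&\les(\log\nu)^2\big(b\nu^{1/2}+b^2/\theta\big),\\
\nu\cdot bd^{-\alpha}\cdot\theta&\le b\nu^{1/2}.
\end{align*}
In the second line we used $\min(\nu,\mu/\theta)\le(\nu\mu/\theta)^{1/2}$. Now $b\nu^{1/2}\|u\|_\infty\les\mathfrak e$ by \eqref{acc}, and $b^2\|u\|_\infty/\theta\les b^2\nu^{-\delta}$ by \eqref{sup}. So the first integral is $O(\mathfrak e)$.

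\emph{The second integral.} Since $\|\operatorname{div}V\|_\infty\les b\nu^{1-\alpha}$, only $Xu$ matters. On the enlarged ball, Taylor's formula gives
\[
i\big(V^0\cdot\eta-\tau(G,\eta)\big)=-\nu^{-1}\eta_A\eta_B\,q^{AB}(G,\eta),
\]
with $q^{AB}$ of order zero. For $w$ with spectrum in this ball, let $w^{AB}=q^{AB}(G,D)w$, with the coefficients truncated at frequency $\nu$. By Lemma \ref{H}(i),
\begin{equation}\label{XL}
(X-L)w=\nu^{-1}\p_A\p_Bw^{AB}+O(b\nu^{1-\alpha}\|w\|_\infty).
\end{equation}
Apply this to $u$, and recall that $Lu=O(\mathfrak e)$. After two integrations by parts, \eqref{K} allows us to replace $K$ by $K_0$, with an error $O(\mathfrak e)$. We are left with $\nu^{-1}\p_A\p_Ba(D)u^{AB}$. The operator acting on $u^{AB}$ has kernel $d\,\mathfrak b$. Commuting it with the coefficients costs $d\cdot b(\nu\theta)^{-\alpha}\sigma\les\mathfrak e$. By \eqref{XL} for $w=v$, the second integral equals $(X-L)v+O(\mathfrak e)$.

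Thus \eqref{Xv} becomes $Xv^\sharp=Xv-Lv+O(\mathfrak e)$, that is,
\[
Lv+Xz_0=O(\mathfrak e).
\]
Finally, let $\tilde a$ be a smooth cutoff to the enlarged ball, equal to $1$ on the support of $a$, and put $z_\ka=\tilde a(D)z_0$. The commutators of $\tilde a(D)$ with $L$ and with $X$ have norm $O(b\nu^{1-\alpha})$ on $L^\infty$. Hence $Lv+Xz_\ka=O(\mathfrak e)$. By \eqref{XL},
\[
\|(X-L)z_\ka\|_\infty\les\nu^{-1}\|\p_\perp^2z_\ka\|_\infty+b\nu^{1-\alpha}\|z_\ka\|_\infty\les\mathfrak e .
\]
Therefore $L(v+z_\ka)=O(\mathfrak e)$. This proves Proposition \ref{norm}, and with it Theorems \ref{energy} and \ref{main}.\qed

\end{document}
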